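# Holomorphic dependence of the homogenized tensor on the law, and weakly random expansions to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anantharaman and Le Bris formally derived a second-order expansion of the homogenized tensor of a randomly perturbed periodic medium, assuming that the law of the perturbation has an expansion in the sense of distributions. We prove this expansion to every order, in every dimension, and uniformly in the supercell size $N$. For $d\ge2$, the $k$-th supercell coefficient converges at the rate $N^{-d}(\log N)^{2k-2}$, and the exponent $d$ is optimal. The expansion also holds for perturbations with a finite range of dependence. The main tool is a volume-independent bound for averages over *complex* laws. This bound also shows that the homogenized tensor of a Poisson medium is analytic in the intensity, where only Gevrey regularity was known.

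## 1. Introduction and results

### 1.1 Setting

Let $Q=[-\frac12,\frac12)^d$, and let $[x]\in\mathbb Z^d$ be defined by $x\in[x]+Q$. For odd $N$, put $I_N=NQ$, viewed as a torus, and $\Lambda_N=\mathbb Z^d\cap I_N$.

Coefficient fields are measurable, take values in $\mathbb C^{d\times d}$, need not be symmetric, and satisfy, for some $0<\alpha<\beta$,

$$\operatorname{Re}\,\bar\xi\cdot A\xi\ge\alpha|\xi|^2,\qquad |A\xi|\le\beta|\xi|\qquad(\xi\in\mathbb C^d).\tag{1}$$

The supercell tensor $H_N=H_N(A)$ is defined by

$$H_N\xi=N^{-d}\int_{I_N}A(\xi+\nabla w),\qquad \operatorname{div}A(\xi+\nabla w)=0\ \text{ on the torus }I_N .$$

The homogenized tensor of a stationary ergodic field is denoted by $A^*$.

The model of Anantharaman and Le Bris [1, 2] is

$$A(x,s)=A_{per}(x)+s_{[x]}C_{per}(x).\tag{2}$$

Here $A_{per}$ and $C_{per}$ are real and $\mathbb Z^d$-periodic, and (1) holds whenever all $s_z\in[-M,M]$. One takes random amplitudes $s_z=b_\eta^z$. We write $A^{*,N}_\eta=\mathbb E H_N(b_\eta)$, and $A_\eta^{*,\infty}=A^*_\eta$ for the homogenized tensor.

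In [2, Section 3] the $b^z_\eta$ are i.i.d., and their law $\mu_\eta$ satisfies

$$\langle\mu_\eta,\varphi\rangle=\langle\mu_0,\varphi\rangle+\sum_{k=1}^n\eta^k\langle P_k,\varphi\rangle+o(\eta^n)\qquad\text{for each }\varphi\in C^\infty(\mathbb R),\tag{3}$$

with $n=2$ and $\mu_0=\delta_0$. The $P_k$ are distributions supported in $[-M,M]$. Define

$$\bar A_k^N=\text{the coefficient of }\eta^k\text{ in }\ \big\langle(\mu_0+\eta P_1+\dots+\eta^nP_n)^{\otimes\Lambda_N},H_N\big\rangle .\tag{4}$$

When $\mu_0=\delta_0$, this involves only deterministic problems with at most $k$ defects. For $k=1,2$ it is the tensor $A_k^{*,N}$ of [2].

### 1.2 Previous results

**The expansion.** Theorem 2 of [2] and its corollaries expand $A^*_\eta$ in terms of an expansion of the random *variable* in $L^2$. As noted there, they give no nontrivial term for rare defects of order-one amplitude. Under (3), the formula

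$$A^*_\eta=A^*_{per}+\eta\bar A_1+\eta^2\bar A_2+o(\eta^2)$$

is proved in [2] only for $d=1$ and in a small-amplitude setting. In general, [2] gives the convergence of $\bar A_1^N$ and the boundedness of $\bar A_2^N$.

**Bernoulli laws.** Bruno and Golden [5] proved analyticity in the volume fraction for two-phase cell materials and lattices. Mourrat [16] proved a first-order expansion for Bernoulli perturbations of random conductances. Duerinckx and Gloria [8] proved analyticity for Bernoulli perturbations of ergodic media by inclusions with bounded overlap, with rates for a massive approximation of the derivatives.

The introduction of [8] leaves open the general laws (3), correlated perturbations, and the existence of an abstract proof of analyticity. The laws (3) need not be close to $\mu_0$ in total variation. For example, the law of $\eta U$, with $U$ uniform, is singular with respect to $\delta_0$. For Stokes suspensions in a homogeneous fluid, cluster expansions for more general dilute point processes are developed in [10].

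**Poisson media.** Duerinckx and Gloria [9], using an idea from [12], proved Gevrey regularity of order 2 in the intensity.

**Supercell errors.** For the tensor itself, the bias of periodization is $O(N^{-d}\log^dN)$ for i.i.d. conductances [13] and $O(N^{-d})$ for suitable Gaussian ensembles [6]. These results do not concern the coefficients (4).

### 1.3 New results

**Theorem 1 (expansion to all orders).** *Let $d,n\ge1$. Let the $b^z_\eta$ be i.i.d. with values in $[-M,M]$ and satisfy (3), where $\mu_0$ is any probability measure. Then $\bar A_k=\bar A_k^\infty:=\lim_N\bar A_k^N$ exists for every $k\le n$, and*

$$\sup_{N\le\infty}\Big|A^{*,N}_\eta-\sum_{k=0}^n\eta^k\bar A^N_k\Big|=o(\eta^n).\tag{5}$$

The case $n=2$, $\mu_0=\delta_0$, $N=\infty$ is the expansion proposed in [2], under the hypotheses made there.

**Theorem 2 (supercell rate).** *In Theorem 1, let $d\ge2$ and $\mu_0=\delta_0$. Then, for $N\ge3$, $1\le k\le n$ and small $\eta$,*

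$$|\bar A_k^N-\bar A_k|\le C_k\,N^{-d}(\log N)^{2k-2},\qquad |A^{*,N}_\eta-A^*_\eta|\le C\eta\,N^{-d+C\sqrt\eta}.$$

*The constants do not depend on $N$ or $\eta$. The exponent $d$ cannot be increased in general.*

We do not claim that the powers of the logarithm are optimal.

**Theorem 3 (correlated perturbations).** *Let $(b_\eta^z)_{z\in\mathbb Z^d}$ be stationary, with values in $[-M,M]$. Assume that its restrictions to sets at sup-distance greater than $\ell$ are independent, with $\ell\in\mathbb N$ fixed. Assume that, for each finite $X\subset\mathbb Z^d$, the law of $(b^z_\eta)_{z\in X}$ is*

$$\delta_0+\sum_{k=1}^n\eta^kP_{k,X}+o(\eta^n)$$

*in the sense of (3). Put $\bar A_0^N=A^*_{per}$ and $\bar A_k^N=\langle P_{k,\Lambda_N},H_N\rangle$. Then these sequences converge as $N\to\infty$, and (5) holds.*

The next two theorems are not restricted to model (2). Fix $c>0$ and $\kappa\in(0,1)$ such that all values of $A$ satisfy

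$$|(A-c)\xi|\le\kappa\,|(A+c)\xi| .\tag{6}$$

Under (1), one can take $c=\beta$ and $\kappa=\sqrt{1-\alpha/\beta}$. For Hermitian $A$, one can take $c=\sqrt{\alpha\beta}$ and $\kappa=\frac{\sqrt\beta-\sqrt\alpha}{\sqrt\beta+\sqrt\alpha}$. For an integer $\Gamma\ge1$, put

$$r_\Gamma=\tfrac12\big(\kappa^{1/\Gamma}+\kappa^{-1/\Gamma}\big)>1 .$$

Let $S$ be a measurable space, let $\mathcal N\subset\mathbb Z^d$ have $\Gamma$ elements, and consider a field

$$A(x,s)=a\big(x-[x],(s_{[x]+y})_{y\in\mathcal N}\big),\qquad s\in S^{\mathbb Z^d}.$$

For a complex measure $\nu$ on $S$ with $\nu(S)=1$, put $F_N(\nu)=\int H_N\,d\nu^{\otimes(\Lambda_N+\mathcal N)}$. We write $\|\nu\|$ for the total variation norm.

**Theorem 4 (holomorphy in the law).** *Let*

$$\mathcal D=\{\nu:\ \nu(S)=1,\ \|\nu\|<r_\Gamma\}.$$

*On $\mathcal D$, the functions $F_N$ converge, with all their directional derivatives, to a holomorphic function $F_\infty$. For a probability measure $\mu$, $F_\infty(\mu)$ is the homogenized tensor under $\mu^{\otimes\mathbb Z^d}$. For all $N\le\infty$,*

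$$|F_N(\nu)|\le c\,\frac{1+q}{1-q},\qquad q=\kappa\Big(\|\nu\|+\sqrt{\|\nu\|^2-1}\Big)^{\Gamma}<1 .\tag{7}$$

*For Hermitian coefficients and $\Gamma=1$, the radius is $r_1=\frac{\beta+\alpha}{\beta-\alpha}$. This radius is optimal for $d=1$.*

**Theorem 5 (Poisson media).** *Let $\mathcal P_\lambda$ be a Poisson process of intensity $\lambda$ on $\mathbb R^d$. Let $\omega$ be an independent random element whose law is invariant and ergodic under an action $(\tau_x)_{x\in\mathbb R^d}$. Suppose that*

$$A(x)=a\big((\mathcal P_\lambda-x)\cap[-R,R]^d,\ \tau_x\omega\big),$$

*with $a$ measurable and satisfying (1) and (6). Then $\lambda\mapsto A^*(\lambda)$ extends holomorphically from $[0,\infty)$ to the parabolic region*

$$|\lambda|-\operatorname{Re}\lambda<(2R)^{-d}\log r_{2^d}.$$

*Moreover, $|\partial_\lambda^kA^*(\lambda)|\le k!\,C^{k+1}(1+\lambda)^{-k/2}$ for all $\lambda\ge0$ and $k\ge0$.*

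This includes the overlapping spherical inclusions of [9], for which the previous bound was $k!^2C^k$.

### 1.4 Method

The total variation of $\nu^{\otimes\Lambda_N}$ grows exponentially with the volume, so a direct estimate of $F_N(\nu)$ fails. Instead, we write the complex average as a true average preceded by a tensor product of one-site operators. Conjugating the equation by this product changes the coefficient at a given point through only $\Gamma$ factors. Ellipticity therefore survives, and one energy identity gives (7). Cauchy's formula then turns the distributions in (3) into complex measures on complex amplitudes.

The Cayley transform (6) is classical for composites; see [11]. Treating disorder as an operator on a tensor product is in the spirit of [15]. The hierarchy in Section 5 is a resummed, spatially weighted form of the difference calculus of [8]. The induction in Section 6 is Dobrushin's [7].

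## 2. A bound for complex averages

**Proposition 6.** *Let $(\Omega,\mathbf m)$ be a probability space. Let $A(x,s)$ satisfy (1) on $I_N\times\Omega$, and put $B=(A-c)(A+c)^{-1}$. Let $\mathbf T$ be a bounded invertible operator on $L^2(\mathbf m)$ with $\mathbf T1=1$, acting entrywise on vectors and matrices. Suppose that, for almost every $x$,*

$$\|\mathbf T\,B(x,\cdot)\,\mathbf T^{-1}\|_{L^2(\mathbf m;\mathbb C^d)\to L^2(\mathbf m;\mathbb C^d)}\le q<1 .$$

*Then $F=\int\mathbf TH_N\,d\mathbf m$ satisfies $|(F-c)\xi|\le q|(F+c)\xi|$ for all $\xi$. In particular, $|F|\le c\frac{1+q}{1-q}$.*

*Proof.* Let $w(x,s)$ be the mean-zero supercell corrector in direction $\xi$. Put

$$E=\mathbf T(\xi+\nabla w)=\xi+\nabla\mathbf Tw,\qquad J=\mathbf T\big(A(\xi+\nabla w)\big).$$

Since $\mathbf T$ acts only on $s$, the field $J$ is divergence-free on the torus. Write $\langle\cdot\rangle$ for the average over $I_N\times\Omega$. Then

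$$\langle E\rangle=\xi,\qquad\langle J\rangle=F\xi,\qquad\langle\bar E\cdot J\rangle=\bar\xi\cdot F\xi .$$

Also, $J-cE=\mathbf TB\mathbf T^{-1}(J+cE)$ at almost every $x$. Hence

$$\begin{aligned}|(F+c)\xi|^2-|(F-c)\xi|^2&=4c\operatorname{Re}\langle\bar E\cdot J\rangle=\langle|J+cE|^2\rangle-\langle|J-cE|^2\rangle\\&\ge(1-q^2)\langle|J+cE|^2\rangle\ge(1-q^2)|(F+c)\xi|^2,\end{aligned}$$

where the last step is Jensen's inequality. ∎

**Lemma 7.** *Let $\nu$ be a complex measure with $\nu(S)=1$. Put $r=\|\nu\|$ and $m=|\nu|/r$. There is an invertible operator $T$ on $L^2(m)$ such that*

$$T1=1,\qquad\int Tf\,dm=\int f\,d\nu,\qquad\|T\|\,\|T^{-1}\|=r+\sqrt{r^2-1}.$$

*Proof.* If $r=1$, then $\nu=m$ and we take the identity. Otherwise write $\nu=\varphi m$, so that $|\varphi|=r$ and $\int\varphi\,dm=1$. Then $\bar\varphi=1+bu$, where $b=\sqrt{r^2-1}$ and $u$ is a unit vector orthogonal to $1$.

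Set $T1=1$ and $Tu=b+ru$, and let $T$ be the identity on $\{1,u\}^\perp$. Then

$$\int Tf\,dm=\int f\,dm+b\int f\bar u\,dm=\int f\,d\nu .$$

The singular values $t_-\le1\le t_+$ of $\begin{pmatrix}1&b\\0&r\end{pmatrix}$ satisfy $t_+t_-=r$ and $t_+^2+t_-^2=2r^2$. Thus $\rho=t_+/t_-=\|T\|\|T^{-1}\|$ satisfies $\rho+\rho^{-1}=2r$. ∎

**Corollary 8.** *Let $\Lambda$ be a finite set. Let $A$ satisfy (1) and (6) on $I_N\times S^\Lambda$, and suppose that each $A(x,\cdot)$ depends on at most $\Gamma$ coordinates. Then, for $\nu\in\mathcal D$, the matrix $\int H_N\,d\nu^{\otimes\Lambda}$ obeys the bound (7).*

*Proof.* Take $\mathbf m=m^{\otimes\Lambda}$ and $\mathbf T=T^{\otimes\Lambda}$, so that $\int\mathbf Tf\,d\mathbf m=\int f\,d\nu^{\otimes\Lambda}$. If $B(x,\cdot)$ does not depend on a coordinate, the corresponding factor of $\mathbf T$ commutes with it and cancels in $\mathbf TB(x,\cdot)\mathbf T^{-1}$. At most $\Gamma$ factors remain, and $|B|\le\kappa$ by (6). So Proposition 6 applies with $q=\kappa(\|T\|\|T^{-1}\|)^\Gamma$. ∎

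## 3. Proofs of Theorems 4 and 5

The following lemma is due to Bourgeat and Piatnitski [4] for real coefficients. We include a proof because we need it for complex ones.

**Lemma 9.** *If $A$ satisfies (1) and is stationary and ergodic under $\mathbb Z^d$ or $\mathbb R^d$, then $\mathbb EH_N(A)\to A^*$.*

*Proof.* Let $w$ be the whole-space corrector, whose gradient is stationary, centred and square integrable. Its construction by the Lax–Milgram lemma [14, Chapter 7] is unchanged for complex $A$. On $Q$, put $E_N=(\xi+\nabla w)(N\cdot)$ and $J_N=A(N\cdot)E_N$. By the ergodic theorem, almost surely,

$$E_N\rightharpoonup\xi,\quad J_N\rightharpoonup A^*\xi\quad\text{in }L^2(Q),\qquad\limsup_N\int_{Q\setminus(1-t)Q}|E_N|^2\le Ct .$$

Let $E_N',J_N'$ be the rescaled supercell field and flux. They are bounded in $L^2(Q)$, with $\int_QE'_N=\xi$ and $\int_Q\overline{E'_N}\cdot J'_N=\bar\xi\cdot H_N\xi$.

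Apply the div–curl lemma along subsequences, with a cutoff equal to one on $(1-t)Q$, and then let $t\to0$. This gives

$$\int_Q\overline{E_N}\cdot J_N'=\bar\xi\cdot H_N\xi+o(1),\qquad\int_Q\overline{(E'_N-E_N)}\cdot J_N=o(1).$$

Hence $\int_Q\overline{(E_N'-E_N)}\cdot(J_N'-J_N)\to0$. By (1), $E_N'-E_N\to0$ in $L^2(Q)$. Therefore $H_N\xi\to A^*\xi$ almost surely, and bounded convergence finishes the proof. ∎

**Proof of Theorem 4.** Each $F_N$ with $N<\infty$ is a continuous polynomial in $\nu$, and satisfies (7) by Corollary 8.

Take probability measures $\pi_0,\dots,\pi_j$, and put $\nu_t=\pi_0+\sum_it_i(\pi_i-\pi_0)$ for $t\in\mathbb C^j$. The set $\{t:\nu_t\in\mathcal D\}$ is open and convex. It contains the real simplex $\{t_i\ge0,\ \sum t_i\le1\}$, on which $F_N(\nu_t)$ converges to the homogenized tensor by Lemma 9.

The simplex has nonempty interior in $\mathbb R^j$, so it is a set of uniqueness for holomorphic functions. By (7) and Montel's theorem, $F_N(\nu_t)$ therefore converges locally uniformly on the whole set, with all its derivatives.

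By the Jordan decomposition, any $\nu\in\mathcal D$, together with any finite family of directions of mass zero, lies in such an affine space. Thus $F_\infty$ exists on $\mathcal D$, satisfies (7), and is holomorphic on finite-dimensional affine sections. Being locally bounded, it is holomorphic.

For optimality, let $d=1$, $S=\{\alpha,\beta\}$, $A=s_{[x]}$ and $\nu=(1-p)\delta_\alpha+p\delta_\beta$. Then $F_\infty(\nu)=\big(\frac{1-p}{\alpha}+\frac p\beta\big)^{-1}$. This has a pole at $p=\frac\beta{\beta-\alpha}$, where $\|\nu\|=2p-1=\frac{\beta+\alpha}{\beta-\alpha}$. ∎

**Proof of Theorem 5.** Partition $\mathbb R^d$ into half-open cubes of side $2R$ and volume $v=(2R)^d$. The configurations in these cubes are i.i.d. elements of $S=\bigsqcup_{j\ge0}([0,2R)^d)^j$, with law

$$\nu_\lambda=e^{-\lambda v}\sum_{j\ge0}\frac{\lambda^j}{j!}\,\mathrm{Leb}^{\otimes j}.$$

This formula defines an entire measure-valued function of $\lambda$, with

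$$\nu_\lambda(S)=1,\qquad\|\nu_\lambda\|=e^{v(|\lambda|-\operatorname{Re}\lambda)}.$$

For fixed $\omega$, each $A(x)$ depends on at most $2^d$ cubes. Apply Corollary 8 and then average over $\omega$. The entire extensions of $\lambda\mapsto\mathbb EH_N$ are thus locally bounded in the stated convex region, uniformly in $N$.

The field $A$ is ergodic, because the Poisson process is mixing and independent of $\omega$. So these functions converge on $[0,\infty)$ by Lemma 9, and Vitali's theorem gives the extension.

Finally, let $\lambda_0\ge0$ and $|\lambda-\lambda_0|\le t$. Then $|\lambda|-\operatorname{Re}\lambda\le2t$. If $0<t\le\lambda_0/2$, then also $|\lambda|-\operatorname{Re}\lambda\le t^2/\lambda_0$. The extension is therefore uniformly bounded on the discs of centre $\lambda_0$ and radius $C^{-1}\sqrt{1+\lambda_0}$. Cauchy's estimates give the derivative bound. ∎

## 4. Proof of Theorem 1

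We use a standard consequence of Cauchy's estimates. Let $\Phi$ be holomorphic and bounded by $K$ on the ball of radius $r$ about $0$ in a complex Banach space. Then the multilinear forms $L_j=\Phi^{(j)}(0)/j!$ satisfy

$$\|L_j\|\le K\frac{j^j}{j!\,r^j}\le K(e/r)^j.\tag{8}$$

Consequently, if $\sigma_\eta=\sum_{k=1}^n\eta^k\sigma_k+o(\eta^n)$ in norm, then

$$\Phi(\sigma_\eta)=\Phi(0)+\sum_{k=1}^n\eta^k\sum_{j=1}^k\ \sum_{\substack{k_1+\dots+k_j=k\\k_i\ge1}}L_j(\sigma_{k_1},\dots,\sigma_{k_j})+o(\eta^n).\tag{9}$$

The remainder is uniform over all such $\Phi$.

From now on we consider model (2). Choose $h>0$ so small that (1) holds, with new constants, for complex amplitudes within distance $2h$ of $[-M,M]$. Choose $c$ and $\kappa$ accordingly, and put

$$S=\{\zeta\in\mathbb C:\operatorname{dist}(\zeta,[-M,M])\le h\},\qquad\gamma=\partial S .$$

Theorem 4 applies on $S$ with $\Gamma=1$. The supercell operator is invertible and depends affinely on $s$, so $H_N$ is holomorphic near $S^{\Lambda_N}$.

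To a distribution $P$ supported in $[-M,M]$, associate the complex measure on $\gamma$ given by

$$\widehat P(d\zeta)=\Big\langle P,\frac1{\zeta-\cdot}\Big\rangle\frac{d\zeta}{2\pi i}.$$

By Cauchy's formula,

$$\int f\,d\widehat P=\langle P,f\rangle\qquad\text{for }f\text{ holomorphic near }S.\tag{10}$$

Let $\sigma_\eta=\widehat{\mu_\eta-\mu_0}$. Taking $\varphi=1$ in (3) shows that $\sigma_\eta$ and all the $\widehat P_k$ have mass zero.

Fix $\chi\in C_c^\infty(-M-h,M+h)$ equal to one near $[-M,M]$. The functions $\chi/(\zeta-\cdot)$, $\zeta\in\gamma$, form a compact subset of the Fréchet space $C^\infty(\mathbb R)$. Apply the Banach–Steinhaus theorem along any sequence $\eta\to0$. It shows that the remainder in (3) is $o(\eta^n)$ uniformly on this compact set. Therefore

$$\sigma_\eta=\sum_{k=1}^n\eta^k\widehat P_k+o(\eta^n)\qquad\text{in total variation.}\tag{11}$$

By Theorem 4, the functions $\Phi_N(\sigma)=F_N(\mu_0+\sigma)$, $N\le\infty$, are holomorphic and uniformly bounded on a fixed ball of measures of mass zero. Applying (10) in one variable at a time gives

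$$A^{*,N}_\eta=\Phi_N(\sigma_\eta)$$

for finite $N$. For small $\eta$, this identity passes to $N=\infty$.

In the same way, the polynomial in (4) equals $\Phi_N(\sum_k\eta^k\widehat P_k)$. Hence

$$\bar A_k^N=\sum_{j=1}^k\ \sum_{k_1+\dots+k_j=k}L_j^N(\widehat P_{k_1},\dots,\widehat P_{k_j})\qquad(k\ge1),\tag{12}$$

where $L_j^N=\Phi_N^{(j)}(0)/j!$. Each term converges as $N\to\infty$ by Theorem 4, and so does $\bar A_0^N=\Phi_N(0)$. Now (5) follows from (9) and (11). ∎

## 5. Proof of Theorem 2

We keep the set $S$ of Section 4.

**Proposition 10.** *Let $d\ge2$. There are $\varepsilon_0\in(0,1)$ and $C$ such that, if $0<\varepsilon\le\varepsilon_0$, $\sigma(S)=0$ and $\|\sigma\|\le\varepsilon^2$, then*

$$|F_N(\delta_0+\sigma)-F_\infty(\delta_0+\sigma)|\le C\varepsilon^2N^{-d+C\varepsilon}.$$

In this section, distances between points are measured in the sup norm, or in its quotient on the torus. We write $\Box_R=(-R,R)^d$, and $\|\cdot\|_O$ for the norm of $L^2(O)$.

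We use the large-scale Lipschitz estimate of Avellaneda and Lin [3], which holds for bounded measurable periodic coefficients [17, Chapter 4]. If $\operatorname{div}A_{per}\nabla v=0$ in $\Box_{R_2}$ and $1\le R_1\le R_2$, then

$$\|\nabla v\|_{\Box_{R_1}}\le C(R_1/R_2)^{d/2}\|\nabla v\|_{\Box_{R_2}}.\tag{13}$$

The same estimate holds for $A_{per}^T$.

*Proof of Proposition 10.* Put $\nu=\delta_0+\sigma$ and $m=|\sigma|$, so that $m(S)\le\varepsilon^2$. Fix a unit vector $\xi$.

**Step 1: a hierarchy of equations.** Let $E(x,s)=\xi+\nabla w(x,s)$ be the supercell field. For $G\subset\Lambda_N$ and $s\in S^G$, define

$$U^G(\cdot,s)=\int E(\cdot,s')\prod_{z\in G}(\delta_{s_z}-\delta_0)(ds'_z)\prod_{z\notin G}\nu(ds_z'),$$

$$A^G=A_{per}+\sum_{z\in G}s_z1_{z+Q}\,C_{per}.$$

Then $U^G-1_{G=\emptyset}\,\xi$ is the gradient of a function on the torus. The family $U$ is covariant: $U^{G+y}(x+y)=U^G(x)$ for $y\in\mathbb Z^d$, when the labels $s$ are translated with $G$.

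We now compute the same integral of the flux $AE$. Let $z=[x]$ and $z\notin G$. Write $u=U^G(x)$, and write $u^+(t)$ for $U^{G\cup\{z\}}(x)$ at $s_z=t$. Let $f(t)$ be the integral defining $U^G(x)$, with the variable $s'_z$ frozen at $t$.

Then $u=\int f\,d\nu$ and $u^+=f-f(0)$. Since $\sigma(S)=0$, it follows that

$$f=u^++u^0,\qquad u^0:=u-\int u^+\,d\sigma .$$

Define a linear operator $W$ on families by

$$(WU)^{G\cup\{z\}}(x)=s_z\,C_{per}(x)\,u^0,\qquad(WU)^G(x)=C_{per}(x)\int t\,\big(u^+(t)+u^0\big)\,\sigma(dt).$$

Integrating $tf(t)$ against $\delta_{s_z}-\delta_0$ and against $\nu$ shows that, for every $G\subset\Lambda_N$, the integrated flux is $A^GU^G+(WU)^G$. Thus

$$\operatorname{div}\big(A^GU^G+(WU)^G\big)=0.\tag{14}$$

By covariance, $U^\emptyset$ and $(WU)^\emptyset$ are $\mathbb Z^d$-periodic. Hence $U^\emptyset-\xi$, which has mean zero, is the gradient of a $\mathbb Z^d$-periodic function, and

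$$F_N(\nu)\xi=\int_Q\big(A_{per}U^\emptyset+(WU)^\emptyset\big).\tag{15}$$

Finally, the Cauchy–Schwarz inequality and $m(S)\le\varepsilon^2$ give the pointwise bound

$$|(WU)^G|^2+\int|(WU)^{G\cup\{z\}}|^2\,m(ds_z)\le C\varepsilon^2\Big(|u|^2+\int|u^+|^2\,dm\Big).\tag{16}$$

This bound holds for any family in place of $U$.

**Step 2: dyadic norms.** For $G\ne\emptyset$, put $r(G)=1+\max_{z\in G}|z|$. For a covariant family $V$ and $i\ge0$, put

$$a_\emptyset(V)=\|V^\emptyset\|_Q,\qquad a_i(V)^2=\sum_{G\neq\emptyset:\ 2^i\le r(G)<2^{i+1}}\int_{S^G}\|V^G\|_Q^2\,dm^{\otimes G}.$$

Adding the origin to a nonempty set $G$ does not change $r(G)$, and $a_0$ involves only $G=\{0\}$. So (16) gives

$$a_i(WV)\le C\varepsilon\,a_i(V)\quad(i\ge1),\qquad a_0(WV)+a_\emptyset(WV)\le C\varepsilon\big(a_0(V)+a_\emptyset(V)\big).\tag{17}$$

For $G\ni0$, define the shells

$$\Sigma_i=\Sigma_i^G=\{x:\ 2^i\le r(G-[x])<2^{i+1}\}.$$

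Every nonempty set $G'$ equals $G-y$ for exactly $|G'|$ pairs $(G,y)$ with $0\in G$. By covariance, therefore,

$$a_i(V)^2=\sum_{G\ni0}\frac1{|G|}\int_{S^G}\|V^G\|^2_{\Sigma_i}\,dm^{\otimes G}.\tag{18}$$

For $G\ni0$, the triangle inequality gives

$$|x|<r(G-[x])\le r(G)+|x|+\tfrac12,\qquad r(G)<2\,r(G-[x]).\tag{19}$$

In particular, $\Sigma_i\subset\Box_{2^{i+1}}$. Also, if $\Sigma_i\ne\emptyset$, then $r(G)<2^{i+2}$.

**Step 3: an estimate uniform in the defects.** Let $G\ni0$ and $s\in S^G$. Let $\mathcal Kf=\nabla u$, where $\operatorname{div}(A^G\nabla u+f)=0$ on the torus. We claim that

$$\|1_{\Sigma_i}\mathcal K1_{\Sigma_j}\|_{L^2\to L^2}\le C\,2^{-d|i-j|/2},\tag{20}$$

with $C$ independent of $G$, $s$ and $N$.

The operator $\mathcal K$ is bounded by the energy estimate. Its adjoint is the corresponding operator for the adjoint coefficient. We may thus assume that $j\ge i+4$ and that both shells are nonempty.

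Put $R_1=2^{i+2}$ and $R_2=2^{j-1}$. By (19), $\Box_{R_1}$ contains $\Sigma_i$ and $G+Q$, while $|x|>R_2$ on $\Sigma_j$. In particular $R_2<N/2$. If $f$ is supported in $\Sigma_j$, then $u$ is $A^G$-harmonic in $\Box_{R_2}$.

Let $v$ be the $A_{per}$-harmonic function in $\Box_{R_2}$ with the same boundary values as $u$. Then $\|\nabla v\|_{\Box_{R_2}}\le C\|f\|_{I_N}$, and

$$\operatorname{div}A^G\nabla(u-v)=-\operatorname{div}\big((A^G-A_{per})\nabla v\big).$$

The field $A^G-A_{per}$ is bounded and vanishes outside $\Box_{R_1}$. The energy estimate and (13) now give

$$\|\nabla u\|_{\Box_{R_1}}\le C\|\nabla v\|_{\Box_{R_1}}\le C(R_1/R_2)^{d/2}\|f\|_{I_N}.$$

This proves (20).

**Step 4: decay.** For $G\ni0$, equation (14) says that $U^G=\mathcal K(WU)^G$. By (18), (20) and Minkowski's inequality,

$$a_i(U)\le C\sum_{j\ge0}2^{-d|i-j|/2}a_j(WU).$$

Put $\theta=C_1\varepsilon$ and $p=d/2-\theta$. We choose $C_1$ large, and then $\varepsilon_0$ small; in particular $\theta\le\frac12$. We have

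$$\sum_j2^{-d|i-j|/2}\,2^{p|i-j|}\le C/\theta .\tag{21}$$

Let $\mathsf X=\max_i2^{pi}a_i(U)$, which is finite because $N$ is finite. Using (17), (21) and the energy estimate for (14) with $G=\emptyset$, we obtain

$$\mathsf X\le\frac{C\varepsilon}\theta\,\mathsf X+C\varepsilon\,a_\emptyset(U),\qquad a_\emptyset(U)\le C+C\varepsilon\big(\mathsf X+a_\emptyset(U)\big).$$

The constants here do not depend on $C_1$. After absorption, we get, uniformly in $N$,

$$a_i(U)\le C\varepsilon\,2^{-pi}.\tag{22}$$

**Step 5: comparison of two supercells.** Let $N'\ge N\ge2^9$, and choose $R=2^l$ with $N/128<R\le N/64$. Lift the two families periodically to $\mathbb R^d$. For $G\subset\mathbb Z^d$ of diameter less than $N$, put $V^G=U_N^G-U_{N'}^G$.

By (19), the sets and shells contributing to $a_i$ with $i\le l+1$ are the same in both tori and in $\mathbb R^d$. Thus (17) and (18) apply to $V$ for these indices. By (22),

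$$a_j(V)+a_j(WV)\le C\varepsilon R^{-p}\qquad(l-1\le j\le l+1).\tag{23}$$

Fix $i\le l-2$ and $G\ni0$ with $\Sigma_i\ne\emptyset$. Then $r(G)<R$. Let $O=\Box_{2R}\setminus\overline{\Box_R}$, which is connected because $d\ge2$. By (19),

$$O\subset\Sigma_l\cup\Sigma_{l+1},\qquad\Box_{2R}\subset\bigcup_{j\le l+1}\Sigma_j,\qquad\Sigma_j\subset\Box_R\quad(j<l).$$

On $\Box_{2R}$, write $V^G=\nabla v$ with $\int_Ov=0$. Put $f=(WV)^G$ and $J=A^G\nabla v+f$. By (14), $\operatorname{div}J=0$ in $\Box_{2R}$.

Take $\chi\in C_c^\infty(\Box_{2R})$ with $0\le\chi\le1$, $\chi=1$ on $\Box_R$, and $|\nabla\chi|\le C/R$. Then $\int_O\nabla\chi\cdot J=0$. Solve the Neumann problem for the Laplacian in $O$ with source $\nabla\chi\cdot J$, and extend the gradient of the solution by zero. This gives a field $g$ with

$$\operatorname{div}g=\nabla\chi\cdot J\ \text{ in }\mathbb R^d,\qquad\|g\|_O\le C\|J\|_O .$$

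Since $\chi J-g$ is divergence-free, we have on the torus $I_N$

$$\nabla(\chi v)=\mathcal K\tilde f,\qquad\tilde f=\chi J-g-A^G\nabla(\chi v).$$

The field $\tilde f$ equals $f$ on $\Box_R$ and vanishes outside $\Box_{2R}$. By Poincaré's inequality, $\|\tilde f\|_O\le C(\|V^G\|_O+\|f\|_O)$.

Apply (20), sum over $G$ using (18), and use (23). This yields

$$a_i(V)\le C\sum_{j<l}2^{-d|i-j|/2}a_j(WV)+C\,2^{-d(l-i)/2}\,\varepsilon R^{-p}.$$

By (23), the same inequality holds for $i=l-1$. Put $\mathsf Y=\max_{i<l}2^{-pi}a_i(V)$. Then (17) and (21) give

$$\mathsf Y\le\frac{C\varepsilon}\theta\,\mathsf Y+C\varepsilon\,a_\emptyset(V)+C\varepsilon R^{-2p}.$$

The field $V^\emptyset$ is the gradient of a $\mathbb Z^d$-periodic function. So the energy estimate for (14) gives

$$a_\emptyset(V)\le C\,a_\emptyset(WV)\le C\varepsilon\big(\mathsf Y+a_\emptyset(V)\big).$$

Absorbing as in Step 4, we find $\mathsf Y\le C\varepsilon R^{-2p}$ and $a_\emptyset(V)+a_\emptyset(WV)\le C\varepsilon^2R^{-2p}$. By (15),

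$$|F_N(\nu)-F_{N'}(\nu)|\le C\varepsilon^2N^{-d+2C_1\varepsilon}.$$

Letting $N'\to\infty$ proves the proposition for $N\ge2^9$. For smaller $N$, it follows from (7), (8) and $F_N(\delta_0)=F_\infty(\delta_0)=A^*_{per}$. ∎

**Proof of Theorem 2.** By (11), $\|\sigma_\eta\|\le C\eta$. Proposition 10 then gives the second estimate.

For the first, take $\varepsilon=\varepsilon_0/\log N$. On the ball of radius $\varepsilon^2$, the holomorphic function $\Phi_N-\Phi_\infty$ is bounded by $C\varepsilon^2N^{-d}$. By (8),

$$\|L_j^N-L_j^\infty\|\le C^jN^{-d}(\log N)^{2j-2}\qquad(j\ge1).$$

Inserting this in (12) gives the first estimate.

For optimality, take $A_{per}=C_{per}=\mathrm{Id}$, $M=\frac12$ and $\mu_\eta=\frac12(\delta_\eta+\delta_{-\eta})$. Then $P_1=0$ and $P_2=\frac12\delta_0''$. Let $c_y$ be the normalized Fourier coefficients of $1_Q$ on $I_N$. Expanding the one-defect problem to second order in its amplitude gives

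$$\bar A_2^N=-N^d\sum_{y\in\mathbb Z^d\setminus\{0\}}|c_y|^2\,\frac{y\otimes y}{y\cdot y}=-\frac1d\,(1-N^{-d})\,\mathrm{Id},$$

by cubic symmetry and Parseval's identity. Hence $\bar A_2^N-\bar A_2=d^{-1}N^{-d}\,\mathrm{Id}$. ∎

## 6. Proof of Theorem 3

We keep $S$ and $\gamma$ from Section 4. The holomorphic variable is now the family of joint cumulants.

**Step 1: a uniformly bounded family of polynomials.** Choose $\tau>0$ with $q=\kappa(1+2\tau)^2<1$, and define $t\in(0,1)$ by $t/(1-t)=\tau^2$. Let $m_\gamma$ be normalized arc length on $\gamma$. Put

$$m=(1-t)\delta_0+t\,m_\gamma,\qquad K=\frac{\operatorname{length}(\gamma)}{2\pi\sqrt t}.$$

Let $\mathcal G$ be the Banach space of families $g=(g_X)$, indexed by the finite nonempty sets $X\subset\mathbb Z^d$, such that

$$g_X\in C(\gamma^X),\qquad\oint g_X\,d\zeta_z=0\ \text{ for each }z\in X,\qquad\|g\|:=\sup_z\sum_{X\ni z}K^{|X|}\|g_X\|_\infty<\infty .$$

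For $X\subset\Lambda_N$ and $z\in\Lambda_N$, define operators on $L^2(m^{\otimes\Lambda_N})$ by

$$D_Xf(s)=\oint_{\gamma^X}f(\zeta_X,s_{X^c})\,g_X(\zeta_X)\prod_{y\in X}\frac{d\zeta_y}{2\pi i},\qquad D^0_zf=\int f\,(\delta_0-m)(ds_z).$$

By the Cauchy–Schwarz inequality, $\|D_X\|\le K^{|X|}\|g_X\|_\infty$ and $\|D_z^0\|\le\tau$.

Each of these operators produces functions independent of the variables it integrates. Each also annihilates any function independent of one of those variables. So two of them have zero product if they share a variable, and they commute otherwise. Put

$$\mathbf T=\prod_{z\in\Lambda_N}(1+D_z^0)\prod_{\emptyset\ne X\subset\Lambda_N}(1+D_X).$$

This operator is invertible, and $\mathbf T1=1$.

Let $x\in z+Q$. The factors not involving $z$ commute with $B(x,\cdot)$. The product of the other factors is $1+\mathsf D_z$, where

$$\mathsf D_z=D_z^0+\sum_{X\ni z}D_X,\qquad\mathsf D_z^2=0 .$$

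Therefore $\mathbf TB(x,\cdot)\mathbf T^{-1}=(1+\mathsf D_z)B(x,\cdot)(1-\mathsf D_z)$, which has norm at most $q$ when $\|g\|\le\tau$. By Proposition 6, the continuous polynomials

$$\Psi_N(g):=\int\mathbf TH_N\,dm^{\otimes\Lambda_N}=\Big(\prod_X(1+D_X)H_N\Big)(0)$$

are bounded on $\{\|g\|\le\tau\}$, uniformly in $N$.

**Step 2: cumulants.** For $\zeta\in\gamma$, put $Y_z(\zeta)=(\zeta-b_\eta^z)^{-1}-\zeta^{-1}$. Let $g_{\eta,X}(\zeta_X)$ be the joint cumulant of $(Y_z(\zeta_z))_{z\in X}$. Since $\oint Y_z\,d\zeta=0$, multilinearity gives $\oint g_{\eta,X}\,d\zeta_z=0$.

Cauchy's formula in each variable gives

$$H_N(b_\eta)=\sum_{X\subset\Lambda_N}\oint_{\gamma^X}H_N(\zeta_X,0)\prod_{z\in X}Y_z(\zeta_z)\frac{d\zeta_z}{2\pi i}.$$

Take expectations, and write each moment as the sum, over partitions, of products of cumulants. The result is

$$A_\eta^{*,N}=\Psi_N(g_\eta).\tag{24}$$

**Step 3: decay of the cumulants.** Join two sites if their sup-distance is at most $\ell$, and put $\Delta=(2\ell+1)^d$. At most $\Delta^{2j}$ connected sets of size $j$ contain a given site. By independence, $g_{\eta,X}=0$ unless $X$ is connected. We claim that, for small $\eta$,

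$$\|g_{\eta,X}\|_\infty\le\big(C\eta^{1/(2\Delta)}\big)^{|X|}.\tag{25}$$

Testing the one-site expansion with $s^2$ gives $\mathbb E|b_\eta^z|\le C\sqrt\eta$. Also, $|Y_z|\le C|b^z_\eta|$. Every finite set $X'$ contains at least $|X'|/\Delta$ pairwise nonadjacent sites, and the variables at those sites are mutually independent. Hence

$$\Big|\mathbb E\prod_{z\in X'}Y_z\Big|\le\big(C_0\eta^{1/(2\Delta)}\big)^{|X'|}.$$

Put $\vartheta=(3\Delta^22^\Delta)^{-1}$ and $u_*=\vartheta/(C_0\eta^{1/(2\Delta)})$. Fix the points $\zeta_z$. For complex numbers $|u_z|\le u_*$, let

$$Z(X)=\mathbb E\prod_{z\in X}(1+u_zY_z).$$

Expand the product, and sort the terms by the connected component of a site $z\in X$. This gives

$$Z(X)=Z(X\setminus\{z\})+\sum_{\substack{z\in X'\subset X\\X'\text{ connected}}}\Big(\mathbb E\prod_{y\in X'}u_yY_y\Big)\,Z(X\setminus X'_+),$$

where $X'_+$ consists of $X'$ and its neighbours.

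We show by induction on $|X|$ that $Z(X)\ne0$ and $|Z(X)/Z(X\setminus\{z\})-1|\le\frac12$. The induction hypothesis gives $|Z(X\setminus X_+')|\le2^{\Delta|X'|}|Z(X\setminus\{z\})|$. Therefore

$$\Big|\frac{Z(X)}{Z(X\setminus\{z\})}-1\Big|\le\sum_{j\ge1}(\Delta^22^\Delta\vartheta)^j=\frac12,$$

which completes the induction.

It follows that $\log Z(X)$ is holomorphic in $(u_z)$ and bounded by $|X|$ on the polydisc of radius $u_*$. The coefficient of $\prod_{z\in X}u_z$ in its Taylor series is $g_{\eta,X}$. Cauchy's estimate gives $|g_{\eta,X}|\le|X|\,u_*^{-|X|}$, which proves (25).

**Step 4: conclusion.** By (25), $g_\eta\in\mathcal G$ for small $\eta$, and the sets with $|X|\ge2\Delta(n+1)$ contribute $O(\eta^{n+1})$ to its norm.

Up to translation, only finitely many connected sets remain. For each of them, $g_{\eta,X}$ is a polynomial, without constant term, in the moments of the $Y_z$. As in the proof of (11), each moment has an expansion to order $n$, uniformly in $\zeta_X$, with no term of order zero. Hence there are $g^{(k)}\in\mathcal G$ such that

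$$g_\eta=\sum_{k=1}^n\eta^kg^{(k)}+o(\eta^n)\qquad\text{in }\mathcal G .$$

By Step 1, (8), (9) and (24), $A_\eta^{*,N}$ has an expansion to order $n$ whose coefficients are bounded in $N$ and whose remainder is $o(\eta^n)$ uniformly in finite $N$. By uniqueness of expansions at fixed $N$, its coefficients are the $\bar A_k^N$ of the statement.

Finite-range dependence implies ergodicity, so $A^{*,N}_\eta\to A_\eta^*$ by Lemma 9. Every subsequential limit of $(\bar A_k^N)_{k\le n}$ therefore gives an expansion of $A_\eta^*$ to order $n$. Such an expansion is unique. Thus the full sequences converge, and (5) follows. ∎

## References

1. A. Anantharaman, C. Le Bris, *A numerical approach related to defect-type theories for some weakly random problems in homogenization*, Multiscale Model. Simul. 9 (2011); arXiv:1005.3910.
2. A. Anantharaman, C. Le Bris, *Elements of mathematical foundations for a numerical approach for weakly random homogenization problems*, arXiv:1005.3922.
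3. M. Avellaneda, F.-H. Lin, *Compactness methods in the theory of homogenization*, Comm. Pure Appl. Math. 40 (1987).
4. A. Bourgeat, A. Piatnitski, *Approximations of effective coefficients in stochastic homogenization*, Ann. Inst. H. Poincaré Probab. Statist. 40 (2004).
5. O. Bruno, K. Golden, *Interchangeability and bounds on the effective conductivity of the square lattice*, J. Stat. Phys. 61 (1990).
6. N. Clozeau, M. Josien, F. Otto, Q. Xu, *Bias in the representative volume element method: periodize the ensemble instead of its realizations*, Found. Comput. Math. 24 (2024).
7. R. L. Dobrushin, *Estimates of semi-invariants for the Ising model at low temperatures*, Amer. Math. Soc. Transl. Ser. 2, 177 (1996).
8. M. Duerinckx, A. Gloria, *Analyticity of homogenized coefficients under Bernoulli perturbations and the Clausius–Mossotti formulas*, Arch. Ration. Mech. Anal. 220 (2016); arXiv:1502.03303.
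9. M. Duerinckx, A. Gloria, *A short proof of Gevrey regularity for homogenized coefficients of the Poisson point process*, arXiv:2201.01566.
10. M. Duerinckx, A. Gloria, *On Einstein's effective viscosity formula*, arXiv:2008.03837.
11. D. J. Eyre, G. W. Milton, *A fast numerical scheme for computing the response of composites using grid refinement*, Eur. Phys. J. Appl. Phys. 6 (1999).
12. A. Giunti, C. Gu, J.-C. Mourrat, M. Nitzschner, *Smoothness of the diffusion coefficients for particle systems in continuous space*, arXiv:2112.06123.
13. A. Gloria, S. Neukamm, F. Otto, *Quantification of ergodicity in stochastic homogenization: optimal bounds via spectral gap on Glauber dynamics*, Invent. Math. 199 (2015).
14. V. V. Jikov, S. M. Kozlov, O. A. Oleinik, *Homogenization of Differential Operators and Integral Functionals*, Springer, 1994.
15. A. Mookerjee, *A new formalism for the study of configuration-averaged properties of disordered systems*, J. Phys. C 6 (1973).
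16. J.-C. Mourrat, *First-order expansion of homogenized coefficients under Bernoulli perturbations*, J. Math. Pures Appl. 103 (2015); arXiv:1301.7685.
17. Z. Shen, *Periodic Homogenization of Elliptic Systems*, Birkhäuser, 2018.
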